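\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Odd Chern numbers and measurable coboundaries]{Odd Chern numbers and measurable coboundaries over translations of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth circle-valued cocycle with non-zero winding number over an irrational rotation is never a measurable coboundary. It is proved that this classical theorem of Furstenberg fails for all higher winding numbers: in every odd dimension $d\geq 3$, there is a minimal translation of the torus over which each integer is the odd Chern number of a $C^\infty$ measurable coboundary with values in $\SU(N)$. Over the three-torus, this determines which homotopy classes of unitary cocycles contain smooth coboundaries. It also provides Floquet operators with non-zero strong index and pure point spectrum. The obstruction is restored when the transfer function lies in the Sobolev space $W^{1,d-1}$, and this exponent is shown to be optimal for cocycles of class $C^1$.
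\end{abstract}

\maketitle

\section{Introduction}

Given a translation $x\mapsto x+\alpha$ of the torus $\T^d=\R^d/\Z^d$ and a compact Lie group $G$, each map $A:\T^d\to G$ generates a cocycle and a skew product $(x,g)\mapsto(x+\alpha,A(x)g)$. The map $A$ is called a measurable coboundary over $\alpha$ if
\begin{equation}
\label{Cob}
A(x)\;=\;B(x+\alpha)\,B(x)^{-1}
\qquad\mbox{for almost all } x\in\T^d\;,
\end{equation}
with a measurable transfer function $B:\T^d\to G$. The vector $\alpha$ is called minimal if $1,\alpha_1,\ldots,\alpha_d$ are rationally independent. If $B$ is continuous, then \eqref{Cob} forces $A$ to be null-homotopic. A measurable $B$ has no homotopy class. Nevertheless, Furstenberg \cite{Fu} showed for $d=1$ and $G=\U(1)$ that a Lipschitz map with non-zero winding number is not a measurable coboundary over any irrational rotation.

For $G=\U(N)$ and odd $d$, the higher analog of the winding number is the odd Chern number
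\begin{equation}
\label{Chern}
\Ch_d(A)\;=\;\frac{(\frac{d-1}{2})!}{d!}\,\Big(\frac{\imath}{2\pi}\Big)^{\frac{d+1}{2}}\int_{\T^d}\Tr\big((A^{-1}\mathbf dA)^d\big)\;\in\;\Z\;.
\end{equation}
For maps $\T^3\to\SU(2)\cong S^3$ it is the mapping degree, up to a sign. This paper settles the question whether \eqref{Chern} also obstructs measurable solutions of \eqref{Cob}. The answer is negative, even for infinitely differentiable cocycles.

\begin{theorem}
\label{Main}
Let $d\geq3$ be odd and $N\geq 2^{\frac{d-1}{2}}$. There is a minimal $\alpha\in\T^d$ such that, for every $m\in\Z$, some $A\in C^\infty(\T^d,\SU(N))$ with $\Ch_d(A)=m$ is a measurable coboundary over $\alpha$.
\end{theorem}

An extension of Furstenberg's theorem must therefore assume some regularity of $B$. For $B\in W^{1,d}$ the homotopy class of $B$ is still defined \cite{BN}. The second result shows that the correct exponent is lower by one.

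\begin{theorem}
\label{Sob}
Let $d\geq 3$ be odd.
\begin{enumerate}[\rm (i)]
\item If $A\in C^1(\T^d,\U(N))$ satisfies \eqref{Cob} for some $\alpha$ and some $B\in W^{1,d-1}(\T^d,\U(N))$, then $\Ch_d(A)=0$.
\item Let $N\geq 2^{\frac{d-1}{2}}$. For almost every $\alpha$, every $m\in\Z$ and every integer $1\leq k<d$, there is a measurable coboundary $A\in C^k(\T^d,\SU(N))$ over $\alpha$ with $\Ch_d(A)=m$. If $1\leq p<d-k$ is given, then $A$ can be chosen to have a transfer function in $W^{1,p}$.
\end{enumerate}
\end{theorem}

Let us compare these statements with earlier work. In the abelian case, a non-zero winding number even implies Lebesgue spectrum in the fibers under mild regularity assumptions \cite{ILR}. Non-abelian extensions were developed by Fr\c{a}czek \cite{Fr}, Krikorian \cite{Kr}, Karaliolios \cite{K1} and Tiedra de Aldecoa \cite{Ti}. They rest on a dynamical degree, namely the rate of linear growth of the derivatives of the iterates, which is not a homotopy invariant of $A$. Topological obstructions specific to several frequencies have been found for dominated splittings \cite{DK} and for measurable eigensections of cocycles on non-trivial bundles \cite{Az}. Finally, measurable conjugacy to a Diophantine constant is known to imply smooth conjugacy for cocycles close to constants, or with one frequency, under arithmetic conditions on $\alpha$ \cite{HY,K2}. None of these results decides whether a class with $\Ch_d\neq0$, $d\geq3$, can contain a differentiable coboundary, and we are not aware of an earlier example. The following consequences are obtained here:

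\begin{itemize}
\item[(i)] Over $\T^3$, the fundamental group carries the only homotopical obstruction to \eqref{Cob}, for $\U(N)$ and for all compact simply connected groups.
\item[(ii)] A unitary lattice operator with rapidly decaying matrix elements can have a non-zero strong index together with pure point spectrum.
\item[(iii)] A smooth volume-preserving diffeomorphism of $\T^3\times S^3$ can be measurably isomorphic to an isometry while acting on cohomology with infinite order.
\end{itemize}

The vector $\alpha$ in Theorem~\ref{Main} is very well approximable by rationals. Whether the $C^\infty$ statement holds for Diophantine $\alpha$, or with real-analytic $A$, is not decided here.

The proof of Theorem~\ref{Main} runs a renormalization backwards. Renormalization of cocycles by first returns is standard \cite{Kr,AvK}, building an example through successive rational approximations is the method of Anosov and Katok \cite{AK}, and alternating the direction of approximation goes back to Yoccoz \cite{Yo}, see also \cite{Fa}. The difficulty is that a cocycle with $\Ch_d\neq0$ is not a limit of smooth conjugates of constants, so that the topological charge has to be carried through every step. This is achieved by a family of model cocycles which, after a small perturbation, reproduces itself under renormalization. The perturbations are composed from conjugates by circle subgroups, similar in spirit to the Fourier synthesis of pulse sequences in magnetic resonance \cite{PK}.

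The remaining sections are arranged as follows. Section~\ref{Applications} derives (i), (ii) and (iii) from the two theorems. Section~\ref{Renormalization} sets up the renormalization and gives a criterion for being a measurable coboundary. Section~\ref{Construction} constructs the models and proves Theorem~\ref{Main}, and Section~\ref{Sobolev} proves Theorem~\ref{Sob}.

\section{Consequences for group extensions and Floquet operators}
\label{Applications}

\subsection{Homotopy classes over the three-torus}

\begin{corollary}
Let $\alpha$ be given by Theorem~\ref{Main} for $d=3$ and $N=2$, and let $G$ be a compact connected Lie group with torsion-free fundamental group. A continuous map $\T^3\to G$ is homotopic to a smooth measurable coboundary over $\alpha$ if and only if it induces the zero map on fundamental groups.
\end{corollary}

\proof Under the hypothesis on $G$, the commutator subgroup $G'$ is simply connected and the projection onto the torus $G/G'$ is an isomorphism on $\pi_1$. Let $A$ be a smooth coboundary which is non-trivial on $\pi_1$. Composing with a suitable character gives a coboundary $a=e^{2\pi\imath\phi}$ in $\U(1)$ such that $w=\int\partial_j\phi\neq0$ for some $j$. Let $\phi_n$ be the $n$-th Birkhoff sum of $\phi$. Then $\frac1n\partial_j\phi_n\to w$ uniformly and $\int(\partial_j\phi_n)e^{2\pi\imath\phi_n}=0$, so that $\int e^{2\pi\imath\phi_n}\to0$. But \eqref{Cob} implies $e^{2\pi\imath\phi_n}\to1$ in $L^1$ along any sequence with $n\alpha\to0$. This contradiction, which is the classical abelian argument, proves necessity.

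Conversely, a map which is trivial on $\pi_1$ lifts to the universal cover $G'\times\R^r$ and is thus homotopic to a map into $G'$. Since $G'$ is $2$-connected, maps $\T^3\to G'$ are classified by $\pi_3(G')$. The group $G'$ is a product of simple factors, and each factor receives a homomorphism from $\SU(2)$ which is an isomorphism on $\pi_3$ \cite{BS}. It remains to apply Theorem~\ref{Main} in each factor. \qed

\begin{example}
Let $A:\T^3\to\SU(2)$ be given by Theorem~\ref{Main} with $m\neq0$. The skew product on $\T^3\times S^3$ is smooth and preserves volume. It pulls the volume class $v$ of the fiber back to $v\pm m\,v_0$, where $v_0$ is the volume class of the base, and hence has infinite order on $H^3$. On the other hand, $(x,g)\mapsto(x,B(x)^{-1}g)$ conjugates it to $(x,g)\mapsto(x+\alpha,g)$. \hfill $\diamond$
\end{example}

\subsection{Floquet operators with non-zero index}

A cocycle defines a unitary $\mathcal U$ on $L^2(\T^d,\C^N)$ by $(\mathcal Uf)(x+\alpha)=A(x)f(x)$. After a Fourier transform to $\ell^2(\Z^d,\C^N)$, one has $\mathcal U=e^{-2\pi\imath\,\alpha\cdot\mathbf X}\widehat A$, where $\mathbf X$ is the position operator and $\widehat A$ is the convolution with the Fourier coefficients of $A$. This is a Floquet operator in a constant electric field. For $d=3$, symbols with $\Ch_3(A)\neq0$ describe chiral lattice fermions \cite{SXB,HNU}.

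Let $\gamma_1,\ldots,\gamma_d$ be self-adjoint generators of an irreducible representation of the Clifford algebra, which has dimension $2^{\frac{d-1}{2}}$, and let $E$ be the positive spectral projection of $\sum_j\gamma_j\otimes(\mathbf X_j+\frac12)$. By the index theorem for odd Chern numbers, see \cite{PS}, the operator $E\widehat AE$ is Fredholm on the range of $E$ for smooth $A$, and its index equals $\Ch_d(A)$ up to a sign fixed by conventions.

\begin{corollary}
For the cocycles of Theorem~\ref{Main}, $|\mathrm{Ind}(E\,\mathcal UE)|=|m|$ and $\mathcal U$ has pure point spectrum. If $d=3$ and $m\neq0$, some eigenvector has an infinite second moment on $\Z^3$.
\end{corollary}

\proof The unitary $e^{-2\pi\imath\,\alpha\cdot\mathbf X}$ commutes with $E$ and hence does not change the index. The columns of $e^{2\pi\imath\,q\cdot x}B(x)$, $q\in\Z^d$, form an orthonormal basis of eigenvectors, with eigenvalues $e^{-2\pi\imath\,q\cdot\alpha}$. The last claim is Theorem~\ref{Sob}(i). \qed

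\section{Renormalization of cocycles}
\label{Renormalization}

In this section and the next, $G=\SU(N)$. Points are written as $x=(y,t)$ with $y\in\T^{d-1}$, and vectors as $\beta=(\beta_\perp,\beta_d)$, with $|\beta|$ the maximum norm. The symbol $\simeq$ denotes homotopy, $\|\cdot\|_k$ is the $C^k$ norm, and
$$
\sigma(x_1,\ldots,x_d)\;=\;(x_2,\ldots,x_d,x_1)\;.
$$

One step of the renormalization depends on a number $0<\varepsilon\leq\frac14$, an integer $n\geq2/\varepsilon$ and a vector $\beta\in\R^d$ with $|\beta|\leq1$. Set
\begin{equation}
\label{Freq}
\lambda\;=\;n-\beta_d\;,\qquad
\alpha\;=\;\lambda^{-1}(\beta_\perp,1)\;,\qquad
\alpha'\;=\;\sigma(\beta)\;.
\end{equation}
On the cylinder $\T^{d-1}\times\R$, let $\Pi(y,t)=(y-t\beta_\perp,\lambda t)$, and let $p(x)\in\T^d$ be the class of $\sigma(\Pi(x))$. Then
\begin{equation}
\label{PiRel}
\Pi(x+\alpha)\;=\;\Pi(x)+(0,1)\;,\qquad p(y,t-1)\;=\;p(y,t)+\alpha'\;.
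\end{equation}

A \emph{frame} for a continuous map $F':\T^d\to G$ is a continuous map $V:\T^{d-1}\times\R\to G$ such that
$$
V(y,u)=\one\quad\mbox{for } u\leq0\;,\qquad V(y,u)=F'(\sigma(y,u))\quad\mbox{for } u\geq\varepsilon n\;.
$$
Its increment $\Delta V(y,u)=V(y,u+1)V(y,u)^{-1}$ equals $\one$ unless $-1<u<\varepsilon n$. The torus will be identified with the fundamental domain $2\varepsilon-1\leq t<2\varepsilon$. Since $\lambda\geq 7$ and $2\varepsilon\lambda\geq\varepsilon n+1$, the map
$$
F\;=\;(\Delta V)\circ\Pi
$$
equals $\one$ within distance $1/\lambda$ of both ends of this domain. Hence $F$ is a map on $\T^d$ which is as regular as $V$. It will be called a \emph{lift} of $F'$.

\begin{lemma}
\label{Lift}
\begin{enumerate}[\rm (i)]
\item If $F'$ is smooth and $y\mapsto F'(\sigma(y,0))$ is null-homotopic, then $F'$ has a smooth lift. Every lift $F$ of $F'$ satisfies $F\simeq F'\circ\sigma$.
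\item Let $F$ be a lift of $F'$, let $B':\T^d\to G$ be measurable, and set $B=(V\circ\Pi)\,(B'\circ p)$ on the fundamental domain. Then the sets
$$
\mathcal N=\{B(\cdot+\alpha)\neq FB\}\;,\qquad\mathcal N'=\{B'(\cdot+\alpha')\neq F'B'\}
$$
have Lebesgue measures related by $|\mathcal N|=|\mathcal N'|/\lambda$.
\item The image under $p$ of the Lebesgue measure on the fundamental domain has density at most $1+2/n$.
\end{enumerate}
\end{lemma}

\proof (i) Under the hypothesis, $F'\circ\sigma$ is smoothly null-homotopic as a map on the cylinder. A frame is obtained by letting the homotopy parameter depend on $u$. For the second claim, remove the shear in $\Pi$ by a homotopy. Then $F$ becomes the family of loops, indexed by $y$, obtained by evaluating $(u_1,u_2)\mapsto V(y,u_1)V(y,u_2)^{-1}$ along the segment from $(0,-1)$ to $(n+1,n)$. Deform this segment, with fixed end points, into the polygon through $(0,0)$ and $(n,n)$. The first two edges give the constant $\one$, and the last one gives $s\mapsto F'(\sigma(y,s))F'(\sigma(y,0))^{-1}$. The second factor is null-homotopic through $V$.

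(ii) If $t<2\varepsilon-1/\lambda$, then $x+\alpha$ lies in the fundamental domain and \eqref{PiRel} gives $B(x+\alpha)=F(x)B(x)$. On the remaining strip one has $F(x)=\one$ and $V(\Pi(x))=F'(p(x))$. There, $x+\alpha$ is represented by $x+\alpha-(0,1)$, where $V\circ\Pi=\one$. Hence, on this strip,
$$
B(x+\alpha)\;=\;B'(p(x)+\alpha')\;,\qquad F(x)B(x)\;=\;F'(p(x))\,B'(p(x))\;.
$$
Since $p$ maps the strip bijectively onto $\T^d$ with Jacobian $\lambda$, the claim follows.

(iii) An interval of length $\lambda$ covers the circle at most $\lambda+1$ times. \qed

\begin{proposition}
\label{Tower}
Let $0<\varepsilon_j\leq\frac14$, $j\geq0$, be summable and let $n_j\geq2/\varepsilon_j$ be integers.
\begin{enumerate}[\rm (i)]
\item There are vectors $\alpha^{(j)}\in\R^d$ with $|\alpha^{(j)}|\leq2/n_j$ such that $\alpha=\alpha^{(j)}$ and $\alpha'=\alpha^{(j+1)}$ are related by \eqref{Freq} with $n=n_j$. The vector $\alpha^{(0)}$ is minimal.
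\item If, for each $j\geq0$, the map $F_j$ is a lift of $F_{j+1}$ with parameters $\varepsilon_j$, $n_j$ and $\beta=\sigma^{-1}(\alpha^{(j+1)})$, then $F_0$ is a measurable coboundary over $\alpha^{(0)}$.
\end{enumerate}
\end{proposition}

\proof (i) The map $\alpha'\mapsto\alpha$ in \eqref{Freq} sends the cube $|\alpha'|\leq1$ continuously into the cube $|\alpha|\leq2/n$, so the sequence exists by compactness. Suppose that $q\cdot\alpha+q_0=0$ with $(q,q_0)\in\Z^d\times\Z$. Multiplying by $\lambda$ gives $q'\cdot\alpha'+q_0'=0$, where
$$
q'\;=\;\sigma(q_\perp,-q_0)\;,\qquad q_0'\;=\;q_d+nq_0\;.
$$
This transformation is injective. Moreover $|q_0|\leq 2\|q\|_{\ell^1}/n$, so that $\|q'\|_{\ell^1}\leq(1+2/n)\|q\|_{\ell^1}$. A relation for $\alpha^{(0)}$ therefore leads to relations $(q^{(j)},q_0^{(j)})$ for all $\alpha^{(j)}$, with $q^{(j)}$ bounded. It follows that $q_0^{(j)}=0$ for large $j$, and then also $q_d^{(j)}=0$ and $q^{(j+1)}=\sigma(q^{(j)})$. Thus all cyclic shifts of $q^{(j)}$ have last entry zero. Hence $q^{(j)}=0$ and the initial relation is trivial.

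(ii) Let $p_j$ and $W_j=V_j\circ\Pi_j$ belong to the $j$-th step, and set
$$
B_J(x)\;=\;W_0(x)\,W_1(p_0x)\cdots W_J(p_{J-1}\cdots p_0x)\;.
$$
One has $W_j=\one$ outside a set of measure $2\varepsilon_j$. By Lemma~\ref{Lift}(iii), the $j$-th factor differs from $\one$ on a set of measure at most $2\varepsilon_j\prod_i(1+2/n_i)$. By the Borel-Cantelli lemma, $B_J(x)$ is eventually equal to some $B(x)$, for almost all $x$. Applying Lemma~\ref{Lift}(ii) repeatedly, starting from $B'=\one$, shows that $B_J(\cdot+\alpha^{(0)})=F_0B_J$ outside a set of measure at most $7^{-J}$. Hence $B$ solves \eqref{Cob}. \qed

\section{Construction of the smooth coboundaries}
\label{Construction}

By Proposition~\ref{Tower}, it suffices to find an infinite chain of smooth lifts in a given homotopy class. Single lifts are easy to obtain, but their derivatives typically grow with $n$, which prevents passing to a limit. This section constructs lifts that stay close to prescribed models.

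\subsection{The model cocycles}

Let $P$ be a smooth function on $\T^{d-1}$ with values in the orthogonal projections on $\C^N$, equal to a constant $P_0$ outside a ball contained in $(0,1)^{d-1}$. Let $X(y)$ and $X_0$ be the traceless parts of $\imath P(y)$ and $\imath P_0$. Then $e^{2\pi X(y)}=e^{2\pi X_0}$ is central, so that
$$
\Gamma(y,u)\;=\;e^{-2\pi uX_0}\,e^{2\pi uX(y)}
$$
defines a smooth map $\T^d\to G$. This is the Bott map \cite{At}, and $\Ch_d(\Gamma)$ is, up to a sign, the integral of the Chern character of $P$. For $P=\frac12(\one+\sum_j\nu_j\gamma_j)\oplus0$, with $\nu:\T^{d-1}\to S^{d-1}$ constant outside a ball, this integral is $\pm\deg\nu$. For each $m\in\Z$, let us fix a projection $P=P^{(m)}$ with $\Ch_d(\Gamma)=m$.

The map $\Gamma$ equals $\one$ on the boundary of the unit cube and so factors through $S^d$. As $d$ is odd, $\sigma$ preserves the orientation, and therefore
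\begin{equation}
\label{Cyc}
\Gamma\circ\sigma\;\simeq\;\Gamma\;.
\end{equation}

Fix smooth functions $\psi$ and $\chi$ on $\R$, with $\psi$ supported in $[0.1,0.9]$ and equal to $1$ on $[0.2,0.8]$, and with $\chi(s)=0$ for $s\leq0.4$ and $\chi(s)=1$ for $s\geq0.6$. With $\vartheta(s)=s\psi(s)$, define
$$
\Phi(y,s)\;=\;
\begin{cases}
e^{2\pi\vartheta'(s)X(y)}\;, & s\leq\frac12\;,\\
e^{2\pi\vartheta'(s)X_0}\;, & s\geq\frac12\;.
\end{cases}
$$
This map is smooth because $\vartheta'=1$ near $\frac12$, and it equals $\one$ for $s\notin[0.1,0.9]$. Up to reparametrization, it travels from $\one$ to $e^{2\pi X_0}$ along the subgroup generated by $X(y)$, and returns along the subgroup generated by $X_0$. Concatenation and pointwise product of paths in a group are homotopic. Hence $\Phi\simeq\Gamma$ when $s\in[0,1]$ is viewed as a point of $\T$.

Next, the matrices
$$
Y=\imath\big(e_{11}-\tfrac1N\one\big)\;,\qquad e=e_{12}-e_{21}\;,\qquad f=\imath(e_{12}+e_{21})
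$$
lie in $\su(N)$, the element $e^{2\pi Y}$ is central, and $\Ad(e^{\theta Y})$ rotates the plane spanned by $e$ and $f$ by the angle $\theta$. Thus, for real $r$ and $s$,
\begin{equation}
\label{Modes}
(r\cos\theta+s\sin\theta)\,e\;=\;\tfrac12\Ad(e^{\theta Y})(re-sf)\,+\,\tfrac12\Ad(e^{-\theta Y})(re+sf)\;.
\end{equation}
Since $\su(N)$ is simple, there are conjugates $(Y^a,e^a,f^a)$ of this triple, $1\leq a\leq N^2-1$, such that the $e^a$ form a basis.

For an integer $K\geq7N^2$, a \emph{round} is a list of all pairs $(Y^a,w)$ with $w\in\Z$ and $|w|\leq K$, in a fixed order. Let $(Y_i,w_i)$, $1\leq i\leq M$, consist of $2K$ successive rounds. Also set $w_0=1$, $w_{M+1}=0$ and $Y_{M+1}=Y^1$. With $\ell=K^{-4}$, one has $(M+3)\ell\leq1/K$. The interval $[i\ell,(i+1)\ell]$ is called the $i$-th block. Define
$$
\Theta_i(t)=w_i\,t\,\psi(t/\ell-i)\;,\qquad\chi_i(t)=\chi(t/\ell-i)\;,\qquad Z_K(t)=2\pi\sum_{i=1}^M\Theta_i'(t)\,Y_i\;.
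$$
The model cocycle is
\begin{equation}
\label{Model}
A_K(y,t)\;=\;e^{Z_K(t)}\,\Phi(y,t/\ell)\;.
\end{equation}
It equals $\one$ unless $0<t<1/K$, and can thus be viewed on the cylinder or on the torus. On the torus, $A_K\simeq\Phi\simeq\Gamma$. The block $i=0$ carries the odd Chern number. The blocks $1\leq i\leq M$ are topologically trivial and serve to control the renormalized cocycle.

\subsection{Lifting one model to another}

\begin{proposition}
\label{Step}
For every $k\geq1$ there is an integer $c=c(k)\geq k$, increasing in $k$, and for every $P$ there is a number $K_*(k,P)\geq 7N^2$, with the following property. Set $\mu=\mu(k)=(c+2)^2$, and let the integers $K,K',n$ and the parameters $\varepsilon,\beta$ satisfy
$$
K_*(k,P)\leq K\leq K'\leq K^\mu\;,\qquad n=(K')^{c+2}\;,\qquad\varepsilon=1/K\;,\qquad|\beta|\leq1/n\;.
$$
Then each continuous $F':\T^d\to G$ with $\|F'-A_{K'}\|_0\leq(K')^{-\mu}$ has a lift $L(F')$ such that:
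\begin{enumerate}[\rm (i)]
\item $L$ is continuous for the uniform topology and preserves each class $C^l$.
\item If $\|F'-A_{K'}\|_k\leq(K')^{-\mu}$, then $\|L(F')-A_K\|_k\leq1/K'$.
\end{enumerate}
\end{proposition}

\proof Below, $a$ denotes exponents depending only on $k$, and $c$ is chosen larger than all of them, and larger than $k+5$. Constants $C$ may depend on $k$, $c$ and $P$, but not on $K$, $K'$, $\beta$ or $F'$. Note that $1/n<\ell/10$ and $(K')^{-\mu}=n^{-c-2}$.

\vspace{.1cm}

\emph{Step 1: approximation of the next model.} Let $\ell'=(K')^{-4}$ and $\Phi'(y,t)=\Phi(y,t/\ell')$ for $t\in[0,1]$. With $H=(\Phi'\circ\sigma)\,\Gamma^{-1}$, one has
\begin{equation}
\label{Target}
A_{K'}(\sigma(y,u))\;=\;e^{Z_{K'}(y_1)}\,H(y,u)\,\Gamma(y,u)\;.
\end{equation}
By \eqref{Cyc}, there is a fixed smooth homotopy from $\Gamma$ to $\Phi\circ\sigma$. Let $h:[0,\infty)\to[0,1]$ be smooth and non-decreasing, with $h(t)=t$ for $t\leq0.9$ and $h(t)=1$ for $t\geq2$. Then
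$$
(y,t)\;\mapsto\;\Phi\big(y,(1-s)t+s\,h(t/\ell')\big)\;,\qquad s\in[0,1]\;,
$$
equals $\one$ near $t=0$ and $t=1$, and is a homotopy from $\Phi$ to $\Phi'$. All its derivatives with respect to $\partial_y$, $\partial_s$ and $\ell'\partial_t$ are bounded uniformly in $\ell'$. After composition with $\sigma$, the variable $t$ becomes $y_1$. Hence $H$ has a null-homotopy satisfying the hypothesis of Lemma~\ref{Synthesis} below, with $\varrho=\ell'$ and with bounds depending only on $P$.

Apply that lemma with $R=\mu^2$, so that $K^{-R}\leq(K')^{-\mu}$. It gives smooth maps $\xi_1,\ldots,\xi_M:\T^{d-1}\to\su(N)$. Put $\xi_{M+1}(y)=Z_{K'}(y_1)$ and
\begin{equation}
\label{Oi}
T_i(u)\;=\;e^{2\pi w_iuY_i}\;,\qquad O_i(y,u)\;=\;T_i(u)^{-1}e^{\xi_i(y)}\,T_i(u)\;.
\end{equation}
Each $O_i$ is periodic in $u$ because $T_i(1)$ is central. By \eqref{Target} and the lemma, the product $O=O_{M+1}\cdots O_1\Gamma$ and the $\xi_i$ satisfy
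$$
\|\xi_i\|_k\;\leq\;C(K')^a\;,\qquad\|O-A_{K'}\circ\sigma\|_k\;\leq\;C(K')^{a-\mu}\;.
$$
For $K$ large, the periodic function
$$
\eta\;=\;\log\big((F'\circ\sigma)\,O^{-1}\big)
$$
is therefore defined and takes values in $\su(N)$. It depends continuously on $F'$ and is as regular as $F'$. Since $\|O\|_k\leq C(K')^a$, the hypothesis of (ii) implies
\begin{equation}
\label{Eta}
\|\eta\|_k\;\leq\;C(K')^{a-\mu}\;\leq\;C\,n^{-c-1}\;.
\end{equation}

\vspace{.1cm}

\emph{Step 2: the frame.} Write $\tau=u/n$ and set $V=V_{M+2}\cdots V_1V_0$, where
\begin{align*}
V_0(y,u)&\;=\;
\begin{cases}
e^{2\pi n\Theta_0(\tau)X(y)}\;, & \tau\leq\ell/2\;,\\
e^{2\pi n\Theta_0(\tau)X_0}\,\Gamma(y,u)\;, & \tau\geq\ell/2\;,
\end{cases}
\\
V_i(y,u)&\;=\;e^{2\pi n\Theta_i(\tau)Y_i}\;T_i(u)^{-1}e^{\chi_i(\tau)\xi_i(y)}\,T_i(u)\;,\qquad1\leq i\leq M+1\;,
\\
V_{M+2}(y,u)&\;=\;e^{\chi_{M+2}(\tau)\,\eta(y,u)}\;.
\end{align*}
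The two formulas for $V_0$ agree for $0.2\ell\leq\tau\leq0.8\ell$, where $n\Theta_0(\tau)=u$. Each $V_i$ equals $\one$ for $\tau\leq(i+0.1)\ell$. For $\tau\geq(i+0.9)\ell$ it equals a periodic function of $u$, namely $\Gamma$, $O_i$ or $e^\eta$ respectively. In particular, $V=e^\eta O=F'\circ\sigma$ for $\tau\geq\varepsilon$, so that $V$ is a frame for $F'$. Let $L(F')$ be the associated lift. Statement (i) follows from the properties of $\eta$.

\vspace{.1cm}

\emph{Step 3: the increments.} Set $D(y,\tau)=\Delta V(y,n\tau)$ and $\delta g(\tau)=g(\tau+\frac1n)-g(\tau)$. Let $\tau$ lie in the $i$-th block. The factors $V_j$ with $j>i$ equal $\one$ at both $u$ and $u+1$, and those with $j<i$ take the same value at both points. Hence $\Delta V=\Delta V_i$. The result is
\begin{equation}
\label{Incr}
D(y,\tau)\;=\;
\begin{cases}
e^{2\pi n\,\delta\Theta_0(\tau)X(y)}\;, & i=0\,,\;\tau\leq\ell/2\;,\\
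e^{2\pi n\,\delta\Theta_0(\tau)X_0}\;, & i=0\,,\;\tau\geq\ell/2\;,\\
e^{2\pi n\,\delta\Theta_i(\tau)Y_i}\,e^{\delta\chi_i(\tau)\xi_i(y)}\;, & 1\leq i\leq M+1\;,\\
e^{\delta\chi_{M+2}(\tau)\,\eta(y,n\tau)}\;, & i=M+2\;,
\end{cases}
\end{equation}
and $D=\one$ outside these blocks. Only the third line needs a comment. If $\delta\chi_i(\tau)=0$, then the product of the last three factors of $V_i$ is the same at $u$ and $u+1$, and cancels. If $\delta\chi_i(\tau)\neq0$, then $\tau$ and $\tau+\frac1n$ both lie in the region where $\Theta_i(t)=w_it$. There $V_i=e^{\chi_i\xi_i}T_i$, so that $\Delta V_i=T_i(1)e^{\delta\chi_i\xi_i}$, which is the stated expression.

The essential feature of \eqref{Incr} is that the fast variable $n\tau$ occurs only in the last line. One has
$$
\|n\,\delta\Theta_i-\Theta_i'\|_k\,+\,\|\delta\chi_i\;\xi_i\|_k\;\leq\;C(K')^a/n\;,\qquad\|\Theta_i'\|_k\;\leq\;CK^a\;,
$$
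and each derivative of the exponential map is bounded on $\su(N)$. Comparison with \eqref{Model} shows that $D-A_K$ has $C^k$ norm at most $C(K')^a/n$ on the blocks $i\leq M+1$. On the last block $A_K=\one$, and by \eqref{Eta} the exponent in \eqref{Incr} has $C^k$ norm at most $Cn^k\|\eta\|_k\leq C/n$.

Finally, $L(F')(y,t)=D(y-t\beta_\perp,\lambda t/n)$. On the fundamental domain, this change of variables and its derivative differ from those of the identity by at most $C/n$. As $\|A_K\|_{k+1}\leq CK^a$, it follows that
$$
\|L(F')-A_K\|_k\;\leq\;C(K')^a/n\;\leq\;C(K')^{-2}\;.
$$
This proves (ii) if $K_*(k,P)$ is large enough. \qed

\vspace{.2cm}

It remains to provide the approximation used in Step 1. For $0<\varrho\leq1$, let $\|\cdot\|_{k,\varrho}$ be the $C^k$ norm on $\T^d$ formed with the derivatives $\varrho\,\partial_y$ and $\partial_u$. Thus $\|\cdot\|_k\leq\varrho^{-k}\|\cdot\|_{k,\varrho}$.

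\begin{lemma}[Synthesis of null-homotopic maps]
\label{Synthesis}
Let $H_s:\T^d\to G$, $s\in[0,1]$, be a smooth homotopy from $H_0=\one$ to $H_1=H$, with $\|H_s\|_{k,\varrho}+\|\partial_sH_s\|_{k,\varrho}\leq b_k$ for all $k$ and $s$. For every integer $R\geq1$ there are constants $K^\circ$ and $C_k$, depending only on $d$, $N$, $R$ and the sequence $(b_k)$, such that for $K\geq K^\circ$ one can find smooth maps $\xi_1,\ldots,\xi_M:\T^{d-1}\to\su(N)$ with
$$
\|\xi_i\|_{k,\varrho}\;\leq\;C_k\;,\qquad\|O_M\cdots O_1-H\|_{k,\varrho}\;\leq\;C_k\,K^{-R}
$$
for all $k$. Here $O_i$ is defined by \eqref{Oi}.
\end{lemma}

\proof Write $Z=\mathcal O(\kappa)$ if $\|Z\|_{k,\varrho}\leq C_k\kappa$ for every $k$, with constants as in the statement. Summing the suprema of the derivatives with inverse factorial weights gives equivalent norms which are submultiplicative, and these will be used for products.

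Let $Z=\mathcal O(\kappa)$ take values in $\su(N)$, with $\kappa\leq1/K$. Expand $Z$ in the basis $e^a$ and in a Fourier series in $u$. By \eqref{Modes},
$$
Z\;=\;\sum_{a}\sum_{w\in\Z}Z_{a,w}\;,\qquad Z_{a,w}(y,u)\;=\;\Ad\big(e^{-2\pi wuY^a}\big)\,\zeta_{a,w}(y)\;,
$$
where $\zeta_{a,w}$ depends linearly on the Fourier coefficients of $Z$ of order $\pm w$. Integration by parts in $u$ shows that $\zeta_{a,w}$ and $Z_{a,w}$ are $\mathcal O(\kappa(1+|w|)^{-2})$, uniformly in $w$. Let $S(Z)$ be the product of the $e^{Z_{a,w}}$ with $|w|\leq K$, multiplied from right to left in the order of a round. This is the product of the $O_i$ over one round, for the choice $\xi_i=\zeta_{a,w}$. In a Banach algebra, a product $\prod e^{z_j}$ differs from $1+\sum z_j$ by at most $e^r-1-r$, where $r=\sum\|z_j\|$. Hence
\begin{equation}
\label{Round}
S(Z)\;=\;\one+\sum_a\sum_{|w|\leq K}Z_{a,w}+\mathcal O(\kappa^2)\;=\;e^Z+\mathcal O(\kappa/K)\;.
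\end{equation}

For $K$ large, $Z^{(j)}=\log(H_{j/K}H_{(j-1)/K}^{-1})$ is defined and is $\mathcal O(1/K)$, and $H=e^{Z^{(K)}}\cdots e^{Z^{(1)}}$. Use the first $K$ rounds to form $Q_1=S(Z^{(K)})\cdots S(Z^{(1)})$. By \eqref{Round}, each of the $K$ factors has an error $\mathcal O(K^{-2})$, while all partial products have norms at most $(1+C_k/K)^K\leq e^{C_k}$. Thus $Q_1=H+\mathcal O(1/K)$.

Suppose now that $Q_r=H+\mathcal O(K^{-r})$. Then $Z=\log(HQ_r^{-1})=\mathcal O(K^{-r})$, and \eqref{Round} gives
$$
Q_{r+1}\;=\;S(Z)\,Q_r\;=\;H+\mathcal O(K^{-r-1})\;.
$$
For $K\geq R$, the product $Q_R$ requires fewer than $2K$ rounds. Set $\xi_i=0$ in the remaining ones. \qed

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $K_*(k)=\max_{|m|\leq k}K_*(k,P^{(m)})$. Choose $k_0=1$, an integer $K_0\geq K_*(1)$, and $K_1=K_0^{\mu(1)}$. Define recursively
$$
K_{j+2}\;=\;K_{j+1}^{\mu(k_j)}\;,\qquad
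k_{j+1}\;=\;
\begin{cases}
k_j+1\;, & \mbox{if } K_{j+1}\geq K_*(k_j+1)\;,\\
k_j\;, & \mbox{otherwise}\;.
\end{cases}
$$
Then $K_*(k_j)\leq K_j\leq K_{j+1}\leq K_j^{\mu(k_j)}$, and $k_j\to\infty$. Put $\varepsilon_j=1/K_j$ and $n_j=K_{j+1}^{c(k_j)+2}$. Proposition~\ref{Tower}(i) provides vectors $\alpha^{(j)}$ with $|\alpha^{(j+1)}|\leq2/n_{j+1}\leq1/n_j$. The vector $\alpha=\alpha^{(0)}$ is minimal and does not depend on $m$.

Given $m$, choose $J$ with $k_J\geq|m|$ and form the models with $P=P^{(m)}$. For $j\geq J$, let
$$
\mathcal B_j\;=\;\big\{F\in C^\infty(\T^d,G)\,:\,\|F-A_{K_j}\|_{k_j}\leq1/K_{j+1}\big\}\;.
$$
Proposition~\ref{Step}, with $k=k_j$, $K=K_j$ and $K'=K_{j+1}$, gives lifting maps $L_j$ such that $L_j(\mathcal B_{j+1})\subset\mathcal B_j$. In particular, $L_j\cdots L_{I-1}(A_{K_I})\in\mathcal B_j$ for all $I>j$. By the Arzel\`a-Ascoli theorem and a diagonal argument, there is a subsequence of the indices $I$ along which these maps converge in $C^{k_j-1}$, for every $j\geq J$. Call the limits $F_j$. They lie in the domains of the lifting maps, and continuity gives $F_j=L_j(F_{j+1})$. Each $L_j$ preserves regularity and $k_j\to\infty$, so every $F_j$ is of class $C^\infty$. Moreover, $F_J$ is uniformly close to $A_{K_J}$, whence $F_J\simeq\Gamma$.

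For the finitely many remaining steps no estimate is needed. If $F_{j+1}\simeq\Gamma$ is smooth, then $F_{j+1}\circ\sigma\simeq\Gamma$ by \eqref{Cyc}, and $\Gamma(y,0)=\one$. Lemma~\ref{Lift}(i) thus gives a smooth lift $F_j\simeq\Gamma$. This defines $F_{J-1},\ldots,F_0$. The map $A=F_0$ is smooth, satisfies $\Ch_d(A)=m$, and is a measurable coboundary over $\alpha$ by Proposition~\ref{Tower}(ii).
\end{proof}

\section{The obstruction in the Sobolev regime}
\label{Sobolev}

For $B\in W^{1,d-1}$, the integral \eqref{Chern} defining $\Ch_d(B)$ need not converge. However, the difference of the integrands for $AB$ and for $B$ contains at most $d-1$ derivatives of $B$ in each term. This will be combined with a commutator estimate of the type introduced by Friedrichs \cite{Fri}.

\begin{proof}[Proof of Theorem~\ref{Sob}\,{\rm (i)}]
Let $\omega=\Tr((g^{-1}\mathbf dg)^d)$, a closed bi-invariant form on $\U(N)$. Let $r(b)$ be the unitary part of an invertible matrix $b$. Choose a smooth function $\varphi$ of $b^*b$ which equals $1$ near $\U(N)$ and has compact support in the invertible matrices. Then $\widetilde\omega=\varphi\,r^*\omega$ is a smooth form on $M_N(\C)$, invariant under left multiplication by unitaries. For $b\in C^1(\T^d,M_N(\C))$, set $I(b)=\int b^*\widetilde\omega$.

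Let $b_\epsilon=\rho_\epsilon*B$ be a standard mollification. It converges to $B$ in $W^{1,d-1}$, so the functions $(1+|\nabla b_\epsilon|)^{d-1}$ are uniformly integrable. Consequently
\begin{equation}
\label{UI}
\int_{\T^d}h_\epsilon\,(1+|\nabla b_\epsilon|)^{d-1}\;\to\;0
\end{equation}
whenever the functions $h_\epsilon$ are uniformly bounded and tend to $0$ in measure. The limit of $I(Ab_\epsilon)-I(b_\epsilon)$ will now be computed in two ways.

First, \eqref{Cob} gives $b_\epsilon(\cdot+\alpha)=\rho_\epsilon*(AB)=Ab_\epsilon+c_\epsilon$, where $|c_\epsilon|\leq C\epsilon$ and
$$
\nabla c_\epsilon(x)\;=\;\int dz\;\nabla\rho_\epsilon(z)\,\big(A(x-z)-A(x)\big)B(x-z)\;-\;\nabla A(x)\,b_\epsilon(x)\;.
$$
Thus $\nabla c_\epsilon$ is uniformly bounded. It tends to $0$ in measure, because $\rho_\epsilon*(AB)$ and $Ab_\epsilon$ both converge to $AB$ in $W^{1,d-1}$. The functions $\epsilon|\nabla b_\epsilon|$ have the same two properties. Pointwise,
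$$
\big|(Ab_\epsilon+c_\epsilon)^*\widetilde\omega-(Ab_\epsilon)^*\widetilde\omega\big|\;\leq\;C\big(\epsilon+\epsilon|\nabla b_\epsilon|+|\nabla c_\epsilon|\big)(1+|\nabla b_\epsilon|)^{d-1}\;.
$$
Since $I$ is translation invariant, \eqref{UI} yields $I(Ab_\epsilon)-I(b_\epsilon)\to0$.

Second, let $\mathsf m(g,h)=gh$, and let $\mathsf p_1$, $\mathsf p_2$ be the projections of $\U(N)\times\U(N)$ onto its factors. The cohomology class of $\omega$ is primitive, that is,
$$
\mathsf m^*\omega-\mathsf p_1^*\omega-\mathsf p_2^*\omega\;=\;\mathbf d\Lambda
$$
for some $(d-1)$-form $\Lambda$. By averaging, $\Lambda$ can be taken invariant under left multiplication in the first factor. Its component of bidegree $(0,d-1)$ is then the pull-back of a form on the second factor. This form is closed, because the left-hand side above has no component of bidegree $(0,d)$. After subtracting it, $\Lambda$ has no component of bidegree $(0,d-1)$. On $\U(N)\times M_N(\C)$, consider
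$$
\Upsilon\;=\;\mathsf m^*\widetilde\omega-\mathsf p_1^*\omega-\mathsf p_2^*\widetilde\omega-\mathbf d\big(\varphi\,(\mathrm{id}\times r)^*\Lambda\big)\;.
$$
This form vanishes near $\U(N)\times\U(N)$ and has no component of bidegree $(0,d)$. Hence $|(A,b_\epsilon)^*\Upsilon|\leq Ch_\epsilon(1+|\nabla b_\epsilon|)^{d-1}$, where $h_\epsilon$ is the indicator function of the set on which $b_\epsilon$ lies outside a fixed neighborhood of $\U(N)$. Stokes' theorem and \eqref{UI} give $I(Ab_\epsilon)-I(b_\epsilon)\to\int A^*\omega$. Therefore $\int A^*\omega=0$.
\end{proof}

The optimality of the exponent is shown by placing slowly shrinking copies of a topologically non-trivial map along a forward orbit.

\begin{proof}[Proof of Theorem~\ref{Sob}\,{\rm (ii)}]
By the Borel-Cantelli lemma, almost every $\alpha$ has the following property: for each $\theta>1/d$ there is $c_\theta>0$ with $\mathrm{dist}(q\alpha,\Z^d)\geq c_\theta q^{-\theta}$ for all $q\geq1$. Choose $1/d<\theta<\nu<1/k$, and also $\nu(d-p)>1$ if $p$ is given. Let $r_j=r_1j^{-\nu}$ with $r_1<\min(\frac14,\frac{c_\theta}{2})$, and let $D_j\subset\T^d$ be the closed ball of radius $r_j$ around $j\alpha$. If $i<j$ and $D_i$ meets $D_j$, then $c_\theta(j-i)^{-\theta}\leq2r_1i^{-\nu}$. Hence
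\begin{equation}
\label{Lac}
D_i\cap D_j\neq\emptyset\;,\quad i<j\qquad\Longrightarrow\qquad j\geq2i\;.
\end{equation}

Let $S:\R^d\to\SU(N)$ be smooth, equal to $\one$ outside the unit ball, and of odd Chern number $m$. Such a map exists because $\Gamma$ factors through $S^d$. Define maps on $\T^d$, equal to $\one$ away from $j\alpha$, by
$$
S_j(x)=S\Big(\frac{x-j\alpha}{r_j}\Big)\;,\qquad S_j'(x)=S\Big(\frac{x-j\alpha}{r_{j+1}}\Big)=S_{j+1}(x+\alpha)\;.
$$
Set $B_j=S_1\cdots S_j$ and $B_j'=S_0'S_1'\cdots S_j'=B_{j+1}(\cdot+\alpha)$. Since $\sum r_j^d<\infty$, almost every point lies in only finitely many of the balls, and $B_j$ converges almost everywhere to some $B$. By \eqref{Lac}, the radii of the balls containing a given point decrease geometrically. The Leibniz rule then bounds the derivatives of order $l$ of $B_j$ and $B_j'$ by $C_lr_j^{-l}$.

The smooth maps $A^{(j)}=B_j'B_j^{-1}$ satisfy
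$$
A^{(j)}-A^{(j-1)}\;=\;B_{j-1}'\,\big(S_j'S_j^{-1}-\one\big)\,B_{j-1}^{-1}\;.
$$
This difference is supported in $D_j$. As $r_j/r_{j+1}-1\leq C/j$, its derivatives up to order $k$ are bounded by $Cj^{-1}r_j^{-k}\leq Cj^{k\nu-1}$. Since $k\nu<1$, \eqref{Lac} implies that at each point the terms with $j\geq j_0$ add up to at most $Cj_0^{k\nu-1}$. Hence $A^{(j)}$ converges in $C^k$ to a map $A$ which satisfies \eqref{Cob}. Because $S_i'\simeq S_i$, each $A^{(j)}$ is homotopic to $S_0'$, and so $\Ch_d(A)=m$.

Finally, \eqref{Lac} gives $|\nabla B_j|^p\leq C\sum_ir_i^{-p}\,1_{D_i}$, and the right-hand side is integrable when $\nu(d-p)>1$. The gradients $\nabla B_j(x)$ are eventually independent of $j$ for almost all $x$. By dominated convergence, $B\in W^{1,p}$.
\end{proof}

\end{document}
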